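\documentclass{amsart}
\usepackage{amssymb, enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\e}{\epsilon}
\newcommand{\Pa}{\mathcal{P}}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\SLE}{SLE}

\begin{document}

\title{Sharp estimates for Loewner chains with H\"older geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinneberg proved that if the complement of a simple curve in the upper half-plane is a H\"older domain, then its Loewner driving function has modulus of continuity $C\sqrt{\delta\log(1/\delta)}$. We find the optimal form of this theorem. For H\"older exponent $\beta$ and $\alpha=2/\beta-1$, the best leading constant is $\sqrt{\alpha}$, and it is $\sqrt{\alpha-1/\alpha}$ away from the tip of the curve. Both are attained for every possible $\beta$. We also prove a stronger square-function bound and extend the modulus estimate to chains that are not generated by simple curves. In the converse direction, we give a semi-norm, finite on Brownian paths, whose smallness forces a simple curve with H\"older complement. We show that no semi-norm works in both directions.
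\end{abstract}

\maketitle

\section{Introduction}

Through the Loewner equation, a continuous real function $\lambda$ encodes a shrinking family of simply connected domains in the upper half-plane $\Hy$. A basic problem is to match the regularity of $\lambda$ with the geometry of these domains. For quasi-arcs there are implications in both directions, and the relevant class of functions is $\Lip(1/2)$.

The stochastic Loewner evolution $\SLE_\kappa$, driven by a multiple $\sqrt\kappa B$ of Brownian motion, lies just outside that theory. Its driving function misses $\Lip(1/2)$ by a logarithm, and its domains are only H\"older. Kinneberg \cite{Kin} found a deterministic link between these two facts: a simple curve with H\"older complement has a driving function with the Brownian modulus of continuity, up to a constant. In this paper we make that link exact, extend it beyond simple curves, and study how far it can be reversed.

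\subsection{Background and results}

Let $\lambda\colon[0,T]\to\R$ be continuous. The solutions of
$$\partial_tg_t(z)=\frac{2}{g_t(z)-\lambda_t},\qquad g_0(z)=z,$$
give conformal maps $g_t$ from domains $\Omega_t=\Hy\setminus K_t$ onto $\Hy$. We write $f_t=g_t^{-1}$. We say that $\lambda$ \emph{generates a slit} if $K_t=\gamma(0,t]$ for a simple curve $\gamma$ that meets $\R$ only at $\gamma(0)$. Every such curve, parameterized by half-plane capacity, arises in this way \cite[Chapter 4]{Law}. Put $\|\lambda\|_{1/2}=\sup_{s\ne t}|\lambda_t-\lambda_s|/\sqrt{|t-s|}$.

\begin{theorem}[Marshall--Rohde \cite{MR}, Lind \cite{Lin}; see also \cite{RTZ}]\label{MRL}
A quasi-arc that meets $\R$ non-tangentially has $\|\lambda\|_{1/2}<\infty$. If $\|\lambda\|_{1/2}<4$, then $\lambda$ generates such a quasi-arc.
\end{theorem}

\begin{definition}
Let $0<\beta\le1$. We call $\Omega_t$ a \emph{$(\beta,C_0)$-H\"older domain} if
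$$|f_t(w)-f_t(w')|\le C_0\max\{|w-w'|^\beta,|w-w'|\},\qquad w,w'\in\Hy.$$
A \emph{$(\beta,C_0)$-H\"older slit} is a slit for which $\Omega_T$ has this property. We drop $C_0$, or both parameters, when their values do not matter. Throughout,
$$\alpha=2/\beta-1.$$
\end{definition}

Rohde and Schramm \cite{RS} proved that for $\kappa\neq4$ and fixed $t$, the $\SLE_\kappa$ domain $\Omega_t$ is almost surely H\"older. For $\kappa<4$ the chain is a H\"older slit. Our starting point is the following.

\begin{theorem}[Kinneberg {\cite[Theorem 1.7]{Kin}}]\label{Kin}
If $\lambda$ generates a $(\beta,C_0)$-H\"older slit and $0<\delta=t-s\le1/2$, then $|\lambda_t-\lambda_s|\le C\sqrt{\delta\log(1/\delta)}$, where $C$ depends only on $\beta$, $C_0$, and $T$.
\end{theorem}

The proof in \cite{Kin} counts Whitney squares, and it is remarked there that such methods are unlikely to give a sharp statement. We know of no later improvement. Our main result is the next theorem, in which $\osc(\lambda,I)=\max_I\lambda-\min_I\lambda$.

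\begin{theorem}\label{slit}
Suppose that $\lambda$ generates a $(\beta,C_0)$-H\"older slit. Then $\beta\le1/2$, and the following hold for $0\le s<T$ and $0<\delta\le1/2$.
\begin{enumerate}[\upshape(i)]
\item If $t=s+\delta\le T$, then
$$|\lambda_t-\lambda_s|^2\le\alpha\,\delta\log\frac{C\log(1/\delta)}{\delta}.$$
\item If $t=s+\delta\le T-\eta$ with $\eta>0$, then
$$|\lambda_t-\lambda_s|\le\sqrt{(\alpha-1/\alpha)\,\delta\log(1/\delta)}+C_\eta\sqrt\delta.$$
\item With $\lambda$ extended as a constant after time $T$,
$$\int_\delta^\infty\frac{\osc(\lambda,[s,s+h])^2}{h^2}\,dh\le C\log(1/\delta).$$
\end{enumerate}
Here $C$ depends only on $\beta$, $C_0$, and an upper bound for $T$, and $C_\eta$ depends also on $\eta$.
\end{theorem}

Part (iii) already contains Theorem \ref{Kin}, since the integral is at least $\osc(\lambda,[s,s+\delta])^2/\delta$. It is stronger: Theorem \ref{Kin} would bound the integral only by a multiple of $\log^2(1/\delta)$. To the right of \emph{every} time $s$, the function $\lambda$ is thus $\Lip(1/2)$ on average over scales. This answers the closing question of \cite{Kin}, which asks whether these driving functions must have finer analytic properties.

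Parts (i) and (ii) are optimal for every $\beta$. In (i), even the iterated logarithm is needed.

\begin{theorem}\label{sharp}
Let $0<\beta\le1/2$.
\begin{enumerate}[\upshape(i)]
\item There are $C_0,c>0$ such that, for every small $\delta$, some $(\beta,C_0)$-H\"older slit with $T=1+\delta$ satisfies
$$|\lambda_T-\lambda_1|^2\ge\alpha\,\delta\log\frac{c\log(1/\delta)}{\delta}.$$
\item There are a single $\beta$-H\"older slit and intervals $[s_n,s_n+\delta_n]$, with $\delta_n\to0$, such that
$$\frac{|\lambda_{s_n+\delta_n}-\lambda_{s_n}|^2}{\delta_n\log(1/\delta_n)}\to\alpha.$$
\item The same is true with limit $\alpha-1/\alpha$ and with all the intervals in $[1,T-1]$.
\end{enumerate}
\end{theorem}

What happens if the chain is not a slit? This is the subject of Question 1 in \cite{Kin}. It is observed there that Theorem \ref{Kin} then fails, because the hull can creep along its own boundary, and a sufficient condition involving John curves is given. We show that the swallowing of boundary is the only obstruction. Let $[\lambda_s-b^-_{s,t},\lambda_s+b^+_{s,t}]$ be the set of real points swallowed by time $t$ when the Loewner equation is restarted at time $s$. The numbers $b^\pm_{s,t}$ are the harmonic measures from infinity, suitably normalized, of the two parts of $\partial\Omega_s$ that are swallowed on either side of the tip. They vanish for slits.

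\begin{theorem}\label{nonslit}
Let $\lambda$ be any continuous function on $[0,T]$, and let $0<\delta=t-s\le1/2$. If $\Omega_t$ is a $(\beta,C_0)$-H\"older domain, then
$$b^\pm_{s,t}\le\max_{s\le r\le t}\pm(\lambda_r-\lambda_s)\le b^\pm_{s,t}+\sqrt{\alpha\,\delta\log\frac{C\log(1/\delta)}{\delta}},$$
where $C$ depends only on $\beta$, $C_0$, and $T$.
\end{theorem}

In particular, a chain of uniformly H\"older domains has a driving function with modulus $O(\sqrt{\delta\log(1/\delta)})$ \emph{if and only if} $b^\pm_{s,t}=O(\sqrt{\delta\log(1/\delta)})$. For fixed $t$, the hypothesis of the theorem holds for $\SLE_\kappa$ with any $\kappa\ne4$.

We turn to the converse problem, also posed in \cite{Kin}: find a weak regularity condition on $\lambda$ that forces H\"older domains. Conditions for a simple curve that go beyond Theorem \ref{MRL} appear in \cite{LMR,STW,ZZ}. Friz and Shekhar \cite{FS} have a pathwise derivative estimate that applies to Brownian motion, from which they obtain the curve by a martingale argument. We do not know of an earlier bound on the size of $\lambda$ alone that gives a slit and is satisfied by Brownian paths.

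A \emph{dyadic partition} of an interval is a finite partition obtained by repeated bisection. For a continuous $\nu$ on $[0,T]$, put $\omega_\nu(I)=\osc(\nu,I)/\sqrt{|I|}$. Let $\|\nu\|_*$ be the infimum of those $\e$ for which there is $A<\infty$ with
\begin{equation}\label{mean}
\sum_{I\in\Pa}\omega_\nu(I)\le\e\,\#\Pa+A\qquad\text{for all dyadic partitions }\Pa.
\end{equation}
This semi-norm is at most $\|\nu\|_{1/2}$. By the Cauchy--Schwarz inequality, it vanishes on functions of finite Dirichlet energy.

\begin{theorem}\label{converse}
For each $\sigma<4$ there are $\e,\beta>0$ such that $\mu+\nu$ generates a $\beta$-H\"older slit whenever $\|\mu\|_{1/2}\le\sigma$ and $\|\nu\|_*<\e$. Moreover, Brownian motion satisfies $\|B\|_*\le C_*$ almost surely, for an absolute constant $C_*$.
\end{theorem}

The constant $4$ cannot be raised, since $4\sqrt{1-t}$ does not generate a slit \cite{KNK}. For small $\kappa$, Theorem \ref{converse} gives a pathwise proof that $\SLE_\kappa$ is a H\"older slit. One event of probability one serves for all small $\kappa$ and for all perturbations $\mu$, which may depend on $B$ in any way. (Without perturbations, simplicity is known simultaneously for all $\kappa<8/3$ \cite{FTY}.)

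One might hope for a full analog of Theorem \ref{MRL}: a semi-norm that is finite for all H\"older slits and whose smallness gives a slit. Our last result shows that there is none.

\begin{theorem}\label{nonorm}
There are two functions on $[0,1]$ that generate H\"older slits, but such that no non-zero multiple of their difference generates a slit.
\end{theorem}

Section \ref{prelim} collects facts about the Loewner flow. We prove Theorems \ref{slit} and \ref{nonslit} in Section \ref{secupper}, and Theorem \ref{sharp} in Section \ref{secsharp}. Section \ref{secconv} contains the proofs of Theorems \ref{converse} and \ref{nonorm}.

\section{Preliminaries}\label{prelim}

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on the parameters fixed in the statement at hand. We write $A\approx B$ if also $B\lesssim A$. The letter $y$ always denotes $\Im w$, and $\log^+=\max\{\log,0\}$. By \cite[Lemma 2.7]{Kin}, the $(\beta,C_0)$-H\"older property of $\Omega_t$ is quantitatively equivalent to
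\begin{equation}\label{der}
|f_t'(w)|\le C_1\max\{y^{\beta-1},1\},\qquad w\in\Hy.
\end{equation}

\subsection{Trajectories}

Let $g_{s,t}=g_t\circ f_s$. A \emph{trajectory} on an interval $J$ is a continuous function $Z=X+iY\colon J\to\overline\Hy\setminus\{0\}$ with
$$Z_t-Z_s=\int_s^t\frac{2\,dr}{Z_r}-(\lambda_t-\lambda_s),\qquad s,t\in J.$$
Thus $\lambda_t+Z_t=g_{s,t}(\lambda_s+Z_s)$. The point $\lambda+X$ always moves in the direction of the sign of $X$. Real trajectories keep their sign and their order. Differentiating the equation gives
\begin{equation}\label{flow}
g_{s,t}'(\lambda_s+Z_s)=\exp\Big(-\int_s^t\frac{2\,dr}{Z^2}\Big),\qquad Y_t=Y_s\exp\Big(-\int_s^t\frac{2\,dr}{|Z|^2}\Big).
\end{equation}

The \emph{centered map} of $\lambda$ on $[s,t]$ is $\Phi(w)=g_{s,t}^{-1}(\lambda_t+w)-\lambda_s$, so that $\Phi(Z_t)=Z_s$. Concatenating driving functions composes their centered maps. The centered map of a slit is continuous on $\overline\Hy$, and $\Phi(0)\in\Hy$. For $w=Z_t\in\Hy$, it follows from \eqref{flow} that
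\begin{equation}\label{crad}
y|\Phi'(w)|=Y_s\exp\Big(-\int_s^t\frac{4Y^2}{|Z|^4}\,dr\Big),
\end{equation}
\begin{equation}\label{crude}
y^2/Y_s\le y|\Phi'(w)|\le Y_s,\qquad y\le Y_s\le\sqrt{y^2+4(t-s)}.
\end{equation}
In particular, \eqref{der} only needs to be checked for $y\le1$.

\begin{lemma}\label{osc}
A trajectory on a compact interval $J$ satisfies
$$\max_J|Z|\le\min_J|Z|+3\sqrt{|J|}+\osc(\lambda,J).$$
\end{lemma}

\begin{proof}
Let $M=\max\{\sqrt{|J|},\min_J|Z|\}$, and suppose that $|Z_t|>M$. Let $r$ be a time nearest to $t$ with $|Z_r|=M$. Between $r$ and $t$ we have $|Z|\ge\sqrt{|J|}$, so $|Z_t-Z_r|\le2\sqrt{|J|}+\osc(\lambda,J)$.
\end{proof}

\subsection{A criterion for slits}

As in \cite{ZZ}, we call $\lambda$ \emph{uncaptured} if every real trajectory, started at any time, extends to time $T$. Equivalently, all $b^\pm_{s,t}$ vanish. The driving function of a slit is uncaptured. The next lemma is a variant of the standard converse; compare \cite{RS,ZZ}.

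\begin{lemma}\label{simple}
If $\lambda$ is uncaptured and $f_T$ extends continuously to $\overline\Hy$, then $\lambda$ generates a slit.
\end{lemma}

\begin{proof}
Let $u(s)=\lim_{x\downarrow0}g_{s,T}(\lambda_s+x)$. For $s<s'$ we have $g_{s,T}=g_{s',T}\circ g_{s,s'}$, and $0<g_{s',T}'\le1$ on $(\lambda_{s'},\infty)$. Lemma \ref{osc} therefore gives
$$|u(s)-u(s')|\le3\sqrt{s'-s}+\osc(\lambda,[s,s']).$$
So $\gamma=f_T\circ u$ is continuous.

Near $\R\setminus\{\lambda_s\}$ we have $f_s=f_T\circ g_{s,T}$. Hence $f_s$ is continuous on $\overline\Hy\setminus\{\lambda_s\}$ and has one-sided limits at $\lambda_s$ along $\R$. It is also bounded near $\lambda_s$. By Lindel\"of's theorem it is continuous at $\lambda_s$, with value $\gamma(s)$. By \cite[Theorem 4.1]{RS}, if $\lim_{y\downarrow0}f_s(\lambda_s+iy)$ exists and is a continuous function $\gamma(s)$, then $\Omega_t$ is the unbounded component of $\Hy\setminus\gamma[0,t]$.

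Fix $s<t$. The hulls increase strictly, so $\gamma(r)\ne\gamma(t)$ for some $r\in(s,t)$. Let $Z^y$ be the trajectory with $Z_t^y=iy$, and let $\zeta$ be a limit point of $Z^y_r$ as $y\to0$. Then $f_r(\lambda_r+\zeta)=\gamma(t)$, so $\zeta\ne0$. If $\zeta$ were real, the trajectory starting from $\zeta$ at time $r$ would extend to time $t$. By continuous dependence on initial values it would equal $0$ there, which is impossible. So $\zeta\in\Hy$ and $\gamma(t)\in\Omega_r\subset\Omega_s$. As $\gamma(s)\in\partial\Omega_s$, we get $\gamma(t)\ne\gamma(s)$ and $\gamma(t)\in\Hy$.
\end{proof}

\subsection{Linear driving functions}

Suppose that $\lambda$ has constant slope $v\ne0$ on an interval of length $h$. It then generates a slit, which is computed in \cite{KNK}. Let $F$ be the centered map, and put
$$p=2/v,\qquad\Lambda=v^2h/2.$$
Then $h=p^2\Lambda/2$, and the increment of $\lambda$ is $p\Lambda$. Along a trajectory, $Z/p+\log(Z-p)$ has derivative $-v^2/2$. So for $w\in\Hy$ and $z=F(w)$,
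\begin{equation}\label{linear}
\log(z-p)-\log(w-p)=\Lambda+\frac{w-z}{p},\qquad F'(w)=\frac{w(z-p)}{z(w-p)},
\end{equation}
with principal logarithms. Also $\dot X/p<0$ whenever $X/p\le0$. Hence $\Re(w/p)>0$ implies $\Re(z/p)>0$, and we obtain
\begin{equation}\label{trap}
|w-p|<|p|\quad\Longrightarrow\quad\Re(z/p)>0\ \text{ and }\ \frac{|z-p|}{|w-p|}\le e^{\Lambda+2-\Re(z/p)}.
\end{equation}

\section{H\"older domains and the real Loewner flow}\label{secupper}

In this section we prove Theorems \ref{slit} and \ref{nonslit}. The argument has three steps.
\begin{enumerate}[(i)]
\item A real interval of length $x$ corresponds to a piece of $\partial\Omega_s$ of diameter $\gtrsim x^2$.
\item If a later domain is H\"older, the flow cannot compress this interval by more than a power of $x$.
\item The compression is measured by the Dirichlet energy of a real solution of the Loewner equation, and this solution is a barrier for $\lambda$.
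\end{enumerate}

We begin with the last step. For a real trajectory $X$ on $[s,t]$, let
$$E(s,t)=\int_s^t\frac{2\,dr}{X_r^2}=-\log g_{s,t}'(\lambda_s+X_s).$$
If $\pm$ is the sign of $X$ and $s\le r\le t$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\pm(\lambda_r-\lambda_s)<|X_s|+\int_s^r\frac{2\,dr'}{|X_{r'}|}\le|X_s|+\sqrt{2(t-s)E(s,t)}.
\end{equation}
An estimate in the opposite direction, bounding a derivative by the energy of $\lambda$, is in \cite{FS}.

\begin{lemma}\label{energy}
Let $\Omega_t$ be a $(\beta,C_0)$-H\"older domain, let $s<t\le T$, and let $0<x\le1$. The real trajectories with $X_s=\pm(b^\pm_{s,t}+x)$ satisfy
$$E(s,t)\le\alpha\log(1/x)+C,$$
where $C$ depends only on $\beta$, $C_0$, and an upper bound for $T$. If $s=0$, then $\alpha$ can be replaced by $1/\beta-1$.
\end{lemma}

\begin{proof}
By symmetry, take the plus sign. Let $I=(\lambda_s+b^+_{s,t},\lambda_s+b^+_{s,t}+x)$. The map $g_{s,t}$ extends conformally across $I$. Real trajectories keep their order, so $g_{s,t}'\le e^{-E(s,t)}$ on $I$. Thus $f_s=f_t\circ g_{s,t}$ is continuous up to $I$, and
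\begin{equation}\label{diam}
d:=\diam f_s(I)\le C_0\big(xe^{-E(s,t)}\big)^\beta.
\end{equation}

Let $w$ be the point at height $x$ above the midpoint of $I$. The harmonic measure of $I$ from $w$ is at least $1/4$. Fix $\zeta\in f_s(I)$. By Beurling's projection theorem \cite[Section III.9]{GM}, the harmonic measure in $\Omega_s$ of $\partial\Omega_s\cap\overline B(\zeta,d)$, seen from $f_s(w)$, is $\lesssim(d/|f_s(w)-\zeta|)^{1/2}$. Koebe's theorem and \eqref{crude} now give
$$d\gtrsim\dist(f_s(w),\partial\Omega_s)\gtrsim x|f_s'(w)|\ge\frac{x^2}{\sqrt{1+4T}}.$$
Inserting this into \eqref{diam} proves the lemma. If $s=0$, use $d=x$ instead.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{nonslit}}]
A real point outside the range of $\lambda$ on $[s,t]$ moves away from that range, so it is not swallowed. This gives the lower bound.

For the upper bound, let $L=\log(1/\delta)$ and apply Lemma \ref{energy} with $x=\sqrt{\delta/L}<1$. Then $E=E(s,t)$ satisfies $2E\le\alpha\log(L/\delta)+C\lesssim L$. Hence
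$$\big(x+\sqrt{2\delta E}\big)^2=\delta\big(2E+2\sqrt{2E/L}+1/L\big)\le\delta\big(\alpha\log(L/\delta)+C'\big),$$
and \eqref{CS} finishes the proof.
\end{proof}

For slits, we use both sides of the curve. Inequality \eqref{two} below is a Loewner version of the classical fact that the harmonic measures of the two sides of a curve cannot both be large; compare \cite{BCGJ}.

\begin{proof}[\textbf{Proof of Theorem \ref{slit}}]
Let $X^\pm$ be the real trajectories on $[s,T]$ with $X_s^\pm=\pm x$, and let $E^\pm$ be their energies. Since $b^\pm_{s,T}=0$, Lemma \ref{energy} gives
\begin{equation}\label{Epm}
E^\pm(s,t)\le E^\pm(s,T)\le\alpha\log(1/x)+C.
\end{equation}
Part (i) follows as in the previous proof.

The distance $D=X^+-X^-$ satisfies
$$\dot D=\frac2{X^+}+\frac2{|X^-|}=\frac{2D}{X^+|X^-|}.$$
Thus $(D^2)^{\displaystyle\cdot}\ge16$. By the Cauchy--Schwarz inequality, for $s\le t<T$,
\begin{equation}\label{two}
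\log\frac{4\sqrt{T-t}}{D_t}\le\log\frac{D_T}{D_t}\le\sqrt{E^+(t,T)\,E^-(t,T)}.
\end{equation}
Take $s=t=0$, use the last statement of Lemma \ref{energy}, and let $x\to0$. We find $1\le1/\beta-1$. So $\beta\le1/2$ and $\alpha\ge3$.

From now on, let $x=\sqrt\delta$ and $\ell=\log(1/x)$. In (ii) we may assume that $\delta$ is small, by (i). From \eqref{CS} and \eqref{Epm} we have $D_t\lesssim x\sqrt\ell$. The left side of \eqref{two} is therefore at least $\ell-\log\ell$, and
$$E^\pm(t,T)\ge\frac{(\ell-\log\ell)^2}{\alpha\ell+C}\ge\frac\ell\alpha-C'\log\ell.$$
Subtracting this from \eqref{Epm} gives $E^\pm(s,t)\le(\alpha-1/\alpha)\ell+C''\log\ell$. Now \eqref{CS} yields
$$|\lambda_t-\lambda_s|\le\sqrt\delta+\sqrt{2\delta\big((\alpha-1/\alpha)\ell+C''\log\ell\big)}\le\sqrt{2(\alpha-1/\alpha)\delta\ell}+C_\eta\sqrt\delta,$$
which is (ii).

For (iii), put $U(h)=D_{\min\{s+h,T\}}-2x$. The points $\lambda+X^\pm$ move outward and enclose $\lambda$, so $\osc(\lambda,[s,s+h])\le2x+U(h)$. We have $\int_\delta^\infty x^2h^{-2}\,dh=1$, and Hardy's inequality gives
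$$\int_0^\infty\frac{U(h)^2}{h^2}\,dh\le4\int_0^\infty U'(h)^2\,dh\le16\big(E^+(s,T)+E^-(s,T)\big)\lesssim\log(1/\delta).\qedhere$$
\end{proof}

\section{Extremal slits}\label{secsharp}

Fix $0<\beta\le1/2$. The proofs above suggest how to reach equality. The curve should have a smooth tip, for equality in Beurling's estimate. The driving function should then move at constant speed, for equality in \eqref{CS}. For equality in \eqref{two}, the curve should continue along a straight ray. Near a smooth tip the centered map behaves like $z^2$, so we have to estimate the derivatives of squares of centered maps.

\begin{lemma}\label{hook}
Let $F$ be the centered map of a linear driving function with $p>0$ and $\Lambda\ge1$. Then
$$|F(w)F'(w)|\lesssim\begin{cases}|w|+\Lambda\min\{|w|,p\}&\text{if }|w-p|\ge p/2,\\ (p^\alpha e^\Lambda)^\beta\,y^{\beta-1}&\text{if }|w-p|\le p/2,\end{cases}$$
with constants depending only on $\beta$.
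\end{lemma}

\begin{proof}
Let $z=F(w)$ and $\phi=|z-p|/|w-p|$, so that $|FF'|=|w|\phi$ by \eqref{linear}. Lemma \ref{osc} gives $|z-p|\le|w|+5p\Lambda$. In the first case $|w-p|\gtrsim\max\{|w|,p\}$, and the bound follows.

In the second case, put $\xi=\Re z/p$, which is positive by \eqref{trap}. The imaginary part of \eqref{linear} gives $\Im z\le y+\pi p\le5p$. Hence $\phi\le(\xi+6)p/y$. Also $\phi\le e^{\Lambda+2-\xi}$ by \eqref{trap}. A weighted geometric mean of these two bounds is
$$\phi\le e^{\beta(\Lambda+2-\xi)}(\xi+6)^{1-\beta}(p/y)^{1-\beta}\lesssim e^{\beta\Lambda}(p/y)^{1-\beta}.$$
Since $|w|\le2p$ and $2-\beta=\alpha\beta$, this is the second bound.
\end{proof}

We use two kinds of \emph{blocks}. Each is a driving function that depends on a small parameter $p>0$, and each has a centered map $H$ and an exponent $q$.

A block of the \emph{first kind} is linear, with $\Lambda=\alpha\log(1/p)$. Here $H=F$ and $q=0$.

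For a block of the \emph{second kind}, fix $\theta\in(\beta/2,\beta)$ and put $\rho=\theta/(1-\theta)$. Take a linear piece with $\Lambda=(\alpha-\rho)\log(1/p)$, and follow it by the straight slit with centered map
$$G(w)=(w+\theta)^\theta(w-1+\theta)^{1-\theta},\qquad G'(w)=w(w+\theta)^{\theta-1}(w-1+\theta)^{-\theta}.$$
Here $H=F\circ G$ and $q=\beta$. Note that $\rho\to1/\alpha$ as $\theta\to\beta/2$.

The durations and oscillations of the blocks are bounded as $p\to0$. Their linear pieces have duration $h=p^2\Lambda/2$ and increment $\Delta=p\Lambda$. Since $\Delta^2/h=2\Lambda$,
\begin{equation}\label{ratio}
\lim_{p\to0}\frac{\Delta^2}{h\log(1/h)}=\begin{cases}\alpha&\text{for the first kind,}\\ \alpha-\rho&\text{for the second kind.}\end{cases}
\end{equation}

\begin{lemma}\label{block}
For either kind of block and all small $p$,
$$|H(w)H'(w)|\lesssim|w|+|w|^qy^{\beta-1},$$
with a constant that does not depend on $p$.
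\end{lemma}

\begin{proof}
For the first kind this follows from Lemma \ref{hook}, since $p^\alpha e^\Lambda=1$ and $p\Lambda\le1\le|w|+y^{\beta-1}$.

For the second kind, let $\zeta=G(w)$, so that $|HH'(w)|=|FF'(\zeta)||G'(w)|$. Let $d$ be the distance from $w$ to $\{-\theta,1-\theta\}$. If $d\ge\theta/2$, then $|\zeta|\approx1+|w|$ and $|G'(w)|\lesssim\min\{|w|,1\}$. The first bound of Lemma \ref{hook} then gives $|HH'|\lesssim|w|$.

Suppose that $d<\theta/2$. Then $|w|\approx1$, $|\zeta|\approx d^\vartheta$, and $|G'(w)|\approx d^{\vartheta-1}$, where $\vartheta=\theta$ near $-\theta$ and $\vartheta=1-\theta$ near $1-\theta$. In both cases $\vartheta\ge\theta$.

If $|\zeta-p|\ge p/2$, put $\e=2-\beta/\theta\in(0,1)$. Then
$$|FF'(\zeta)|\lesssim|\zeta|+\Lambda p^\e|\zeta|^{1-\e}\lesssim|\zeta|^{1-\e},$$
so $|HH'|\lesssim d^{\vartheta\beta/\theta-1}\le d^{\beta-1}\le y^{\beta-1}$.

If $|\zeta-p|\le p/2$, then $\arg\zeta\le\pi/6$. Near $-\theta$ we have $\arg\zeta\ge(1-\theta)\pi/2>\pi/4$. So $w$ is near $1-\theta$, and $|G'(w)|\approx p^{-\rho}$. Since $\Im\zeta\ge y|G'(w)|$ by \eqref{crude}, the second bound of Lemma \ref{hook} gives
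$$|HH'|\lesssim\big(p^\alpha e^\Lambda|G'(w)|\big)^\beta y^{\beta-1}\approx y^{\beta-1}.\qedhere$$
\end{proof}

Next we show that a small block can be attached to a smooth tip at almost no cost. For a centered map $\Phi$, let
$$Q(\Phi)=\sup_{w\in\Hy}\frac{|\Phi'(w)|}{\max\{y^{\beta-1},1\}\min\{|w|,1\}^q}.$$
Rescaling a block to $a\lambda_{t/a^2}$ turns its centered map into $H_a(w)=aH(w/a)$.

\begin{lemma}\label{glue}
Suppose that $Q(\Phi)<\infty$ and that $\Phi'(z)=O(|z|)$ as $z\to0$. Fix a kind of block, including $\theta$ for the second kind, and fix $\e>0$. For all small $a$, uniformly in small $p$,
$$Q(\Phi\circ H_a)\le(1+\e)Q(\Phi).$$
Moreover, $(\Phi\circ H_a)'(w)=O(|w|)$ as $w\to0$.
\end{lemma}

\begin{proof}
Fix a small $a_0>0$. If $a$ is small, Lemma \ref{osc} gives $|H_a(w)|\le2a_0$ for $|w|\le a_0$. For these $w$, Lemma \ref{block} gives
$$|(\Phi\circ H_a)'(w)|\lesssim|H_aH_a'(w)|\lesssim\big(a_0^{2-\beta-q}+a^{2-\beta-q}\big)|w|^qy^{\beta-1}.$$
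This is at most $Q(\Phi)|w|^qy^{\beta-1}$ once $a_0$ and $a$ are small enough.

On $|w|\ge a_0$, Lemma \ref{osc} and \eqref{flow} show that $H_a(w)/w\to1$ and $H_a'(w)\to1$ as $a\to0$, uniformly in $w$ and $p$. Since $\Im H_a(w)\ge y$, the first claim follows. The second holds because $H(0)\in\Hy$ and $H'(w)=O(|w|)$, by the formulas for $F'$ and $G'$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}}]
Start with $\lambda=0$ on $[0,1]$. Its centered map $S(w)=\sqrt{w^2-4}$ satisfies the hypotheses of Lemma \ref{glue} for both values of $q$, because $\beta\le1/2$.

For (i), attach one block of the first kind, with $a$ fixed. By Lemma \ref{glue} and \eqref{der}, we get a $(\beta,C_0)$-H\"older domain with $C_0$ independent of $p$. It is a slit by Lemma \ref{simple}. For small $p$ we have $h\ge p^2$, so $\Lambda\ge\log(1/h)$ and
$$\frac{\Delta^2}{h}=\alpha\log\frac1{p^2}=\alpha\log\frac\Lambda{2h}\ge\alpha\log\frac{\log(1/h)}{2h}.$$
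The rescaled block has duration $\delta=a^2h$, which takes all small values, and increment $a\Delta$. This proves (i) with $c=a^2/4$.

For (ii) and (iii), attach infinitely many blocks. In (ii) they are of the first kind. In (iii) they are of the second kind, with $\theta_n\to\beta/2$. Since the $n$th block generates a slit, there is $d_n>0$ such that every real trajectory that runs through the whole block ends with $|X|\ge d_n$. Choose the scale $a_n$ so small that, for all small $p$,
\begin{itemize}
\item Lemma \ref{glue} applies with $\e=2^{-n}$, and
\item the duration and the oscillation of the block are at most $2^{-n}\min\{1,d_1,\dots,d_{n-1}\}$.
\end{itemize}
Then choose $p_n$ so small that the rescaled ratio $\Delta^2/(h\log(1/a_n^2h))$ is within $1/n$ of the limit in \eqref{ratio}.

The resulting function $\lambda$ extends continuously to a finite time $T_*$. Its oscillation after the $n$th block is at most $d_n/2$, so it is uncaptured. Its centered map $\Phi$ on $[0,T_*]$ is the locally uniform limit of the finite compositions, so $Q(\Phi)<\infty$. With $T=T_*$, part (ii) follows from \eqref{der} and Lemma \ref{simple}.

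For (iii), extend $\lambda$ as a constant up to $T=T_*+1$. It remains uncaptured, and its centered map is $\Phi\circ S$. Let $z=S(w)$, so that $|S'(w)|=|w|/|z|$. If $|z|\ge1$, then $|S'(w)|\le\sqrt5$, and the bound \eqref{der} follows from $\Im z\ge y$. If $|z|\le1$, we use $\Im z\ge y|S'(w)|$ and the weight in $Q$:
$$|(\Phi\circ S)'(w)|\lesssim\big(y|S'(w)|\big)^{\beta-1}|z|^\beta|S'(w)|=|w|^\beta y^{\beta-1}\lesssim y^{\beta-1}.$$
So $\Omega_T$ is $\beta$-H\"older, and Lemma \ref{simple} applies again.
\end{proof}

\section{The converse problem}\label{secconv}

\subsection{A sufficient condition}

By \eqref{flow} and \eqref{crad}, the H\"older property says roughly that $\int|Z|^{-2}$ is controlled by $\int Y^2|Z|^{-4}$ along every trajectory. We must therefore show that a trajectory cannot run close to $\R$ for long. The reason is that $|Z|$ then grows exponentially, except where $\nu$ oscillates strongly. We begin with the unperturbed case, which is essentially due to Lind \cite{Lin}.

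\begin{lemma}\label{lind}
If $\|\mu\|_{1/2}\le\sigma<4$, then $\mu$ is uncaptured. There is $R_0=R_0(\sigma)$ such that every real $\mu$-trajectory with $\int_s^tX^{-2}\ge R_0$ satisfies $|X_t|\ge10|X_s|$.
\end{lemma}

\begin{proof}
Assume that $X>0$ on $[s,t]$. Put $V(\tau)=\int_{t-\tau}^t2/X$ and $m(\tau)=X_t+\sigma\sqrt\tau$. Then $0<X_{t-\tau}\le m-V$, so
$$V'\ge\frac2{m-V}\ge\frac{8V}{m^2}.$$
Let $\sigma'=(\sigma+4)/2$ and $\tau_0=X_t^2/(\sigma'-\sigma)^2$. For $\tau\ge\tau_0$ we have $m\le\sigma'\sqrt\tau$. If $t-s\ge\tau_0$, then $V(\tau_0)\ge2\tau_0/m(\tau_0)\ge\sqrt{\tau_0}/2$, and for $\tau=t-s$,
$$4\sqrt\tau\ge V(\tau)\ge\tfrac12\sqrt{\tau_0}\,(\tau/\tau_0)^{8/\sigma'^2}.$$
As $8/\sigma'^2>1/2$, this forces $t-s\lesssim\tau_0$. Thus $X_t\gtrsim\sqrt{t-s}$ in every case.

We also have $X_t\ge X_s-4\sqrt{t-s}$. It follows that $X_r\gtrsim\max\{X_s,\sqrt{r-s}\}$ for all $r\in[s,t]$. So $\mu$ is uncaptured, and
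$$\int_s^tX^{-2}\lesssim1+\log^+\frac{t-s}{X_s^2}\lesssim1+\log^+\frac{X_t}{X_s}.\qedhere$$
\end{proof}

For a trajectory $Z$ on $J=[s,t]$, let $\Pa(Z)$ be the partition of $J$ into the maximal dyadic subintervals $I$ with $|I|\le\min_I|Z|^2$. Put $N=\#\Pa(Z)$. Then
\begin{equation}\label{N}
\int_J|Z|^{-2}\le N\qquad\text{and}\qquad\min_J|Z|^2\ge2^{-N}|J|.
\end{equation}

\begin{lemma}\label{count}
For each $\sigma<4$ there are $\e,C>0$ with the following property. Let $\lambda=\mu+\nu$ on $J=[s,t]$, where $\|\mu\|_{1/2}\le\sigma$ and $\nu$ satisfies \eqref{mean} for the dyadic partitions of $J$, with $A\ge0$. Then every trajectory on $J$ has
$$N\le C\Big(1+A+\log^+\frac{|Z_t|}{|Z_s|}+\int_J\frac{Y^2}{|Z|^4}\Big).$$
\end{lemma}

\begin{proof}
We may assume that $N\ge2$. For $I\in\Pa(Z)$, let $\hat I$ be its dyadic parent and put $e_I=\omega_\nu(\hat I)$. Oscillation is subadditive, so
$$e_I\le\sum_{I'\in\Pa(Z),\ I'\subset\hat I}\omega_\nu(I')\sqrt{|I'|/|\hat I|}.$$
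Each dyadic interval is the parent of at most two members of $\Pa(Z)$. Therefore
\begin{equation}\label{esum}
\sum_Ie_I\le2\sum_{k\ge1}2^{-k/2}\sum_I\omega_\nu(I)\le5(\e N+A).
\end{equation}

By maximality, $\min_{\hat I}|Z|^2<|\hat I|$. Lemma \ref{osc}, applied to $\hat I$, gives
\begin{equation}\label{leaf}
\sqrt{|I|}\le|Z|\le\sqrt2(8+e_I)\sqrt{|I|}\qquad\text{on }I.
\end{equation}
So $\log|Z|$ varies by at most $3+e_I$ on $I$. If $e_I\le1$, then $|Z|$ varies by a factor of at most $13$ on $I$, and $1/169\le\int_I|Z|^{-2}\le1$.

Fix an integer $R\ge400R_0$, and let $\eta\in(0,1)$ be small, depending on $R$. Divide $\Pa(Z)$ into groups of $R$ consecutive intervals, with fewer than $R$ left over. Call a group with union $[r,r']$ \emph{good} if $e_I\le\eta$ for all its intervals and $\int_r^{r'}Y^2|Z|^{-4}\le\eta^2$. We claim that a good group satisfies
\begin{equation}\label{grow}
|Z_{r'}|\ge3|Z_r|.
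\end{equation}

On $[r,r']$ we have $m\le|Z|\le13^Rm$ for some $m>0$, and $R/169\le\int_r^{r'}|Z|^{-2}\le R$. By \eqref{flow}, $Y\ge e^{-2R}Y_r$ there. The two conditions for goodness, together with \eqref{leaf}, then give
$$Y_r+\osc(\nu,[r,r'])\le C_R\,\eta m.$$
In particular $X_r\neq0$. Let $\tilde X$ be the real $\mu$-trajectory with $\tilde X_r=X_r$, and let $W=Z-\tilde X$. As long as $|W|\le|Z|/2$, we have $|2/Z-2/\tilde X|\le4|W|/|Z|^2$. Gronwall's inequality then gives $|W|\le e^{4R}C_R\,\eta m$. If $\eta$ is small, this is less than $m/2$, so $|W|\le|Z|/2$ on all of $[r,r']$. Hence $\int_r^{r'}\tilde X^{-2}\ge4R/(9\cdot169)\ge R_0$. By Lemma \ref{lind},
$$|Z_{r'}|\ge\tfrac23|\tilde X_{r'}|\ge\tfrac{20}3|\tilde X_r|\ge\tfrac{10}3|Z_r|,$$
which proves \eqref{grow}.

Let $n_g$ be the number of good groups and $n_b$ the number of other groups. Then $N\le R(n_g+n_b+1)$ and
$$n_b\le\eta^{-1}\sum_Ie_I+\eta^{-2}\int_J\frac{Y^2}{|Z|^4},\qquad\log\frac{|Z_t|}{|Z_s|}\ge n_g-3R(n_b+1)-\sum_Ie_I.$$
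Together these give
$$N\le C_\sigma\Big(1+\log^+\frac{|Z_t|}{|Z_s|}+\int_J\frac{Y^2}{|Z|^4}+\sum_Ie_I\Big).$$
Take $\e=1/(10C_\sigma)$ and use \eqref{esum} to absorb the last sum.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{converse}}]
Let $\e$ be as in Lemma \ref{count}, and let $\lambda=\mu+\nu$. Below, $C$ depends only on $\sigma$, while $A'$ may depend on $\mu$ and $\nu$. Both may change from line to line.

Let $w\in\Hy$ with $y\le1$, and let $Z$ be the trajectory on $[0,T]$ with $Z_T=w$. Put $\Upsilon=y|f_T'(\lambda_T+w)|$. By \eqref{crude}, we have $\Upsilon\le Y_0\le|Z_0|$ and $Y_0\le A'$. Lemma \ref{osc} gives $|Z_T|/|Z_0|\le A'/\Upsilon$. By \eqref{flow}, \eqref{N}, Lemma \ref{count}, and \eqref{crad},
$$\log\frac{Y_0}y\le2N\le A'+C\log\frac{A'}\Upsilon+C\log\frac{Y_0}\Upsilon.$$
Using $\Upsilon\le Y_0\le A'$ once more, we get $\log(1/y)\le A'+C\log(1/\Upsilon)$, where we may take $C\ge1$. This is \eqref{der} with $\beta=1/C$.

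By Lemma \ref{simple}, it remains to show that $\lambda$ is uncaptured. Suppose that a real trajectory $X$ on $[s,t)$ does not extend to $t$, so that $\inf|X|=0$ near $t$. Choose a dyadic interval $J=[s',t']$ with $s\le s'<t\le t'$. Every dyadic partition of $J$ extends to one of $[0,T]$ by adding a fixed number of intervals. So \eqref{mean} holds on $J$ with a larger $A$.

For $r\in(s',t)$, freeze $\mu$ and $\nu$ from time $r$ on. This increases no oscillation, and $X$ continues to a trajectory on all of $J$. Lemmas \ref{osc} and \ref{count} bound its number $N$ independently of $r$. By \eqref{N}, $|X_r|$ is bounded below, which is a contradiction.

The statement about Brownian motion follows from a Peierls-type count. For a fixed dyadic partition, the variables $\omega_B(I)$ are independent copies of $\osc(B,[0,1])$. Let $M=\mathbb E\,e^{\osc(B,[0,1])}<\infty$. There are at most $4^N$ dyadic partitions with $N$ intervals, since they correspond to binary trees with $N$ leaves. The probability that one of them has $\sum\omega_B(I)>cN$ is at most $(4Me^{-c})^N$. By the Borel--Cantelli lemma, $\|B\|_*\le\log(4M)$ almost surely.
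\end{proof}

\subsection{No semi-norm works in both directions}

A driving function can approach its final value much more slowly than $\sqrt{1-t}$ and still generate a slit, provided that it keeps changing direction. Oscillation is used for a similar purpose in \cite{Sch}, to construct quasi-arcs with large pointwise $\Lip(1/2)$ constant. We take two such functions whose oscillating parts cancel.

\begin{proof}[\textbf{Proof of Theorem \ref{nonorm}}]
For $k\ge0$, let $t_k=1-100^{-2k}$ and $a_k=(k+1)^{1/4}100^{-k}$. For $\tau\in\{0,1/2\}$, let $\lambda=\lambda^\tau$ be linear on each $[t_k,t_{k+1}]$, with
$$\lambda_{t_k}=\xi_k:=((-1)^k+\tau)a_k,\qquad\lambda_1=0.$$
The $\xi_k$ alternate in sign, $a_k/2\le|\xi_k|\le3a_k/2$, and $a_{k+1}\le a_k/80$. Let $p_k$ and $\Lambda_k$ be the parameters of the piece on $[t_k,t_{k+1}]$. Then $p_k$ has the sign of $\xi_{k+1}$, the sequence $|p_k|$ decreases, and
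$$|p_k|\le4\cdot100^{-k},\qquad\Lambda_k\le2\sqrt{k+1}.$$

Since $|\lambda|\le|\xi_k|$ after time $t_k$, we have the following escape property. If a trajectory has $X_{t_k}$ of the same sign as $\xi_k$, then $\lambda+X$ stays beyond $\xi_k$ from then on. Every real trajectory started before time $1$ escapes in this way, so $\lambda$ is uncaptured.

Let $Z$ be the trajectory with $Z_1=w$, where $0<y\le1$, and put $z_k=Z_{t_k}$. Multiplying the derivatives in \eqref{linear} gives
$$|f_1'(w)|=\frac1{|z_0|}\prod_{j\ge0}m_j,\qquad m_0=|z_0-p_0|,\qquad m_j=\frac{|z_j-p_j|}{|z_j-p_{j-1}|}\quad(j\ge1).$$
Call $k\ge1$ \emph{exceptional} if $|z_k-p_{k-1}|<|p_{k-1}|$. In that case $\Re z_k$ has the sign of $\xi_k$, and the trajectory escapes. Then $\Re z_{k+1}$ and $p_k$ have opposite signs. For $j\ge k+2$ we have $|\Re z_j|\ge a_k/3>2|p_{j-1}|$. So there is at most one exceptional index.

If $j\ge1$ is not exceptional, then $m_j\le\min\{3,1+2|p_{j-1}|/y\}$. The product of these bounds over all $j\ge1$ is $\lesssim3^{\log_{100}(1/y)}\le y^{-1/4}$.

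If $k$ is exceptional, then $|z_k-p_k|\le3|p_{k-1}|$. If also $k\ge2$, then $|z_{k-1}-p_{k-2}|\ge|p_{k-1}|$. By \eqref{trap}, and because $y\le|p_{k-1}|\le4\cdot100^{1-k}$,
$$m_{k-1}m_k\lesssim e^{\Lambda_{k-1}}\le e^{2\sqrt k}\lesssim y^{-1/12}.$$

Altogether, $\Upsilon=y|f_1'(w)|$ satisfies $\Upsilon\lesssim(1+1/|z_0|)y^{2/3}$. By \eqref{crude}, $\Upsilon\le\min\{|z_0|,\sqrt5\}$, and so $\Upsilon^2\lesssim y^{2/3}$. This is \eqref{der} with $\beta=1/3$. By Lemma \ref{simple}, both $\lambda^0$ and $\lambda^{1/2}$ generate H\"older slits.

The difference $\nu=\lambda^{1/2}-\lambda^0$ interpolates the values $a_k/2$. Thus $\nu_1=0$ and $\nu_t/\sqrt{1-t}\to\infty$ as $t\to1$. By reflection, it suffices to consider $c\nu$ with $c<0$. Choose $s<1$ such that $c\nu_t\le-5\sqrt{1-t}$ on $[s,1]$. The function $u(t)=-\sqrt{1-t}$ satisfies $u'\ge2/(u-c\nu)$ on $[s,1)$. The real solution of the Loewner equation that starts from $u(s)$ at time $s$ therefore stays between $c\nu$ and $u$. Since $u(1)=c\nu_1$, it is swallowed by time $1$. So $c\nu$ does not generate a slit.
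\end{proof}

We close with two questions that our results leave open. The constant $\e$ in Theorem \ref{converse} is small, so the theorem reaches $\SLE_\kappa$ only for small $\kappa$. Is there an equally explicit pathwise condition that covers all $\kappa<4$? Also, Theorems \ref{slit} and \ref{converse} give a necessary condition and a sufficient one, but not a characterization. Can the driving functions of H\"older slits be described explicitly? By Theorem \ref{nonorm}, such a description cannot be a bound on a semi-norm.

\end{document}
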